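\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Stab}{Stab}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[The integral skein module of $\Sigma\times S^1$]{The integral Kauffman skein module of the product of a surface and a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detcherry and Wolff found a basis over $\QQ(A)$ of the Kauffman bracket skein module of $\Sigma\times S^1$, where $\Sigma$ is a closed surface of genus $g\geqslant2$. We study this module over $\Z[A^{\pm1}]$ and compute its torsion-free quotient exactly. For $g\geqslant3$, and away from the prime $2$, we show that its additive torsion has exponent exactly $g-1$, and we give a filtration of the remaining quotient with explicit graded pieces.
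\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket skein module of an oriented $3$-manifold, due to Przytycki~\cite{Prz} and Turaev~\cite{Tur}, is generated over $R=\Z[A^{\pm1}]$ by isotopy classes of framed links, subject to
\[ L_\times=AL_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})L. \]
For a closed manifold it becomes finite dimensional over $\QQ(A)$~\cite{GJS}, and its completed generic version has a sheaf-theoretic description~\cite{GS}. Much less is known over $R$. Hoste and Przytycki~\cite{HP} computed it for $S^2\times S^1$. March\'e conjectured that it is always the sum of a free module of finite rank and of torsion modules (see~\cite{DW}); this fails for some connected sums~\cite{Bak,BKSW}. Belletti and Detcherry~\cite{BD} proved that there is cyclotomic torsion whenever the character variety is infinite.

Throughout, $\Sigma$ is a closed oriented surface of genus $g\geqslant2$, and $\Sk$ is the skein module of $\Sigma\times S^1$ over $R$. It is the direct sum of pieces $\Sk^\alpha$, $\alpha\in H_1(\Sigma,\Z/2)$, each graded further by the parity of the degree along $S^1$. We put
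\[ q=A^2,\qquad \{k\}=A^k-A^{-k},\qquad m=2g-2,\qquad \Delta=x^2-4, \]
where $x$ is the fiber. For $\alpha\neq0$ and $l\in\{0,1\}$, let $c_{\alpha,l}$ be a knot that lies over a simple curve of class $\alpha$ and turns $l$ times around $S^1$. Our starting point is the following theorem of Detcherry and Wolff; the linear independence is due to Gilmer and Masbaum.

\begin{theorem}[\cite{DW,GM}]\label{thm:DW}
The elements $1,x,\dots,x^{2g}$ and $c_{\alpha,l}$ form a basis of $\Sk\otimes\QQ(A)$. They span as soon as all the $\{k\}$, $k\geqslant1$, are inverted.
\end{theorem}

It is left open in~\cite{DW} whether the coordinates of links in this basis have bounded denominators. They do not, and we determine exactly which coordinates occur. Let
\[ \I=\bigcup_{k\geqslant1}\frac1{\{k\}}R,\qquad \I_o=\bigcup_{k\ \mathrm{odd}}\frac{\{1\}}{\{k\}}R . \]

\begin{theorem}\label{thm:lattice}
For $g\geqslant2$, the image of $\Sk$ in $\Sk\otimes\QQ(A)$ is
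\[ \bigoplus_{j=0}^{g-2}\I^{2j}\Delta^j\ \oplus\ \bigoplus_{j=0}^{g-1}\I^{2j}x\Delta^j\ \oplus\ \I^{m}(x^2-2)\Delta^{g-1}\ \oplus\ R\Delta^{g-1}\ \oplus\ \bigoplus_{\alpha\neq0,\ l}\I_o^{m}\,c_{\alpha,l}. \]
\end{theorem}

Our main result concerns the subgroup $Z\subset\Sk$ of elements of finite additive order, which cannot be seen with rational or complex coefficients.

\begin{theorem}\label{thm:torsion}
For $g\geqslant3$, the exponent of $Z\otimes\Z[\frac12]$ is the odd part of $g-1$. In particular, for an odd prime $p$, the module $\Sk$ has $p$-torsion if and only if $p$ divides $g-1$.
\end{theorem}

The torsion is detected by winding numbers of curves. To bound it, we compute the rest of the module. A \emph{reduced multicurve} is a non-empty family of disjoint, essential, pairwise non-parallel simple curves with positive integer weights. If $e$ is the greatest common divisor of the weights of $\gamma$, put $k(\gamma)=2e$ if $\gamma/e$ is zero in $H_1(\Sigma,\Z/2)$, and $k(\gamma)=e$ otherwise. We write $\Phi_n$ for the cyclotomic polynomials.

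\begin{theorem}\label{thm:structure}
Let $g\geqslant3$, and localize at a maximal ideal $\mm\subset R$ that does not contain $2$. If $\alpha\neq0$ and $q$ has even order modulo $\mm$, then $\Sk^\alpha$ is a direct sum of modules $R/(q^k-1)$, $k\geqslant0$. In all other cases, the image of $\Sk^\alpha$ in $\Sk/Z$ has submodules $K_1'\subset K_1\subset K_2'\subset K_2\subset\cdots$, with union $K$, such that:
\begin{enumerate}
\item If $\alpha\neq0$, then $K_1'\cong R^2$. If $\alpha=0$, then $K_1'$ has a filtration with quotients $R^{2g+1}$ and $R/(q^k-1)$, $k\geqslant3$.
\item $K_\ell/K_\ell'$ is a direct sum of copies of a module $H_\ell$, one for each primitive class $\pm v\in H_1(\Sigma,\Z)$ with $\ell v\equiv\alpha$ modulo $2$.
\item For $\ell\geqslant2$, the quotient $K_\ell'/K_{\ell-1}$ is a module $G^+_{\ell/2}$ if $\alpha=0$ and $\ell$ is even, is $(R/\Phi_\ell(q)^m)^2$ if $\alpha\neq0$ and $\ell$ is odd, and is zero otherwise.
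\item The quotient by $K$ is $\bigoplus_\gamma\big(R/(q^{k(\gamma)}-1)\big)^2$, over the reduced multicurves of class $\alpha$.
\end{enumerate}
\end{theorem}

The modules $H_\ell$ and $G_D^+$ are described in Lemmas~\ref{lem:H} and~\ref{lem:G}. The first is an explicit direct sum of cyclic modules. The second is a direct summand of an iterated extension of modules $R/\Phi_D(q^2)^i$.

Theorems~\ref{thm:torsion} and~\ref{thm:structure} leave out the prime $2$ and the genus $2$. We also do not determine the module structure of $Z$, nor the extensions between the graded pieces.

Our linear forms on $\Sk$ are variants of Turaev's shadow state sum~\cite{Tur2}; related forms appear in~\cite{FK,GM,MS}. The other main tool is a family of endomorphisms of $\Sk$, semilinear for $A\mapsto A^N$. They resemble the threading maps of Bonahon and Wong~\cite{BW}, but exist for generic $A$.

Section~\ref{sec:arrow} sets up these tools, and Section~\ref{sec:lattice} proves Theorem~\ref{thm:lattice}. Section~\ref{sec:algebra} is purely algebraic. In Section~\ref{sec:reduce} we reduce to two families of multicurves, and in Section~\ref{sec:handle} we find the additive torsion. Section~\ref{sec:graded} computes the graded pieces and concludes.

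\section{Arrowed multicurves and state sums}\label{sec:arrow}

\subsection{A presentation}
Let $F$ be a compact oriented surface and $\Sk(F)$ the skein module of $F\times S^1$. A multicurve $\gamma\subset F$ with $|\gamma|$ components will stand for $(-1)^{|\gamma|}$ times the corresponding link, framed along $S^1$. The components of $F\smallsetminus\gamma$ are its \emph{regions}. Each component has two \emph{sides} $c,\bar c$; we use the same letter for a component and one of its sides.

As in~\cite{DM,DW}, an arrow on a component makes it turn once around $S^1$. A side $c$ orients its component as boundary of the adjacent region $v$. Let $t_c$ be $A$ times the operation of adding an arrow in that direction, and let $x_v$ add a fiber over $v$. For one of the two conventions on arrows,
\begin{equation}\label{eq:ring} x_v=t_c+t_c^{-1},\qquad t_ct_{\bar c}=q . \end{equation}
Let $\Rg(\gamma)$ be the commutative $R$-algebra with these generators and relations. We put $y_c=t_c-t_c^{-1}$.

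\begin{proposition}\label{prop:pres}
The module $\Sk(F)$ is generated by the elements $f\gamma$, $f\in\Rg(\gamma)$, subject to isotopy and to the following relations.

If $\gamma'$ is obtained by \emph{merging} two distinct components along an arc joining sides $c,c'$ of a region, and $e$ is the side of the new component that faces the arc, then
\begin{equation}\label{eq:merge} (t_c-t_{c'}^{-1})f(t_c,t_{c'})\,\gamma=-y_e\,f(t_{\bar e},t_{\bar e})\,\gamma'. \end{equation}
If a simple curve $\beta$ meets $\gamma$ once and $\tau_\beta$ is its Dehn twist, then
\begin{equation}\label{eq:twist} (q-1)\big(f\gamma-\tau_\beta^2(f\gamma)\big)=0. \end{equation}
If $O$ bounds a disk in the region $v$ and $t_O$ belongs to its outer side, then
\begin{equation}\label{eq:circle} f\cdot(\gamma\sqcup O)=(q+q^{-1})f\gamma,\qquad t_Of\cdot(\gamma\sqcup O)=q^{-1}x_vf\gamma. \end{equation}
\end{proposition}

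\begin{proof}
By~\cite{DM}, isotopies of arrowed diagrams are generated by framed Reidemeister moves, cancellation of opposite arrows, and the move that pushes an arrow through a crossing and switches the crossing. Resolve all crossings. Before our change of signs, the last move reads $(t_c-t_{c'}^{-1})f\gamma=(t_e-t_{e'}^{-1})f\gamma'$, where $c,c'$ and $e,e'$ are the sides that face each other in the two resolutions. This is~\eqref{eq:merge} if $|\gamma|\neq|\gamma'|$. Otherwise $c'=\bar c$, so that~\eqref{eq:ring} gives $(q-1)(t_c^2-q)=0$, and the move becomes~\eqref{eq:twist}. Finally, a trivial circle with one arrow is a fiber up to framing.
\end{proof}

\subsection{State sums}\label{sec:sums}
Let $u$ be a variable, and put
\[ u_n=q^nu,\qquad d_n=u_n-u_n^{-1},\qquad X_n=1/d_n,\qquad (\sigma f)(u)=f(qu). \]
A \emph{coloring} of $\gamma$ gives an integer $n(v)$ to each region, changing by $\pm1$ across each component. For a side $c$ of a region of color $n$, substitute $t_c=u_n$ if the color drops across $c$ and $t_c=u_n^{-1}$ if it rises. The \emph{weight} of the coloring on $f\gamma$ is $f\prod_vd_{n(v)}^{\chi(v)}$.

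Weights satisfy~\eqref{eq:merge} coloring by coloring. Indeed, if the colors beyond $c$ and $c'$ differ, then $t_c=t_{c'}^{-1}$. If they agree, the coloring descends to $\gamma'$, and the change in Euler characteristics compensates for the two factors in~\eqref{eq:merge}. Weights satisfy~\eqref{eq:circle} after summing over the color of the disk. We obtain the following linear maps.

(a) For planar $F$, sum the weights of the colorings with given colors along $\partial F$. We call this the \emph{state sum}.

(b) On $\Sk^0$, sum over colorings up to translation, and take the coefficient of $u^k$ in the expansion at $u=\infty$. This gives $\mathsf C_k\colon\Sk^0\to R/(q^k-1)$.

(c) Let $\xi\in H^1(\Sigma,\Z)$ be $\ell$ times a primitive class, and let $\bar R=R/(q^\ell-1)$. A co-orientation of $\gamma$ dual to $\xi$ defines a coloring modulo $\ell$ up to translation. Summing over these gives $\mathsf E_\xi\colon\Sk\to\bar R[u^{\pm1},X_n]/(\sigma-1)$. Relation~\eqref{eq:twist} is respected, since it is only relevant when $\ell=1$.

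(d) For $\alpha\neq0$, set $u=1$ and use the colors $\frac12,\frac32,\dots$. Allow also components with color $\frac12$ on both sides; they have $t_c=A$ and contribute a factor $-1=d_{-1/2}/d_{1/2}$. Such a component must occur, so the sum is finite. This gives $\mathsf T\colon\Sk^\alpha\to\QQ(A)$.

(e) Let $A$ be a root of unity such that $q^2$ has order $N\geqslant2$, and set $u=1$. Since $d_0=d_N=0$, the sum over colorings with values in $[1,N-1]$ is a linear form on $\Sk^0$. If $q$ has odd order, the sum in (d) restricted to colors less than $N/2$ is likewise a linear form on $\Sk^\alpha$. Up to normalization, these are the Reshetikhin--Turaev invariants.

\subsection{Weighted curves and Adams operations}
The module of a disk is $R[x]$. With $\Tr f=f(t)+f(t^{-1})$ and $t=t_O$, the state sum gives
\begin{equation}\label{eq:disk} f(t)\,O=\Tr\Big(f(t)\,\frac{q^{-1}t-qt^{-1}}{t-t^{-1}}\Big). \end{equation}
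For an annulus with core $c$, the state sum is the embedding of Frohman and Gelca~\cite{FG} into the quantum torus. In terms of their basis, define the curve $c$ \emph{with weight} $k\geqslant1$ by $t_c^l\,c^{(k)}=(-1)^kA^{kl}(k,l)_T$. Its state sum follows the rule above, except that colors change by $\pm k$. Accordingly $t_ct_{\bar c}=q^k$ in the ring $\Rg(\gamma)$ of a weighted multicurve. The \emph{cable} of $\gamma$ replaces each $c^{(k)}$ by $k$ parallel copies of $c$. It agrees with $\gamma$, coefficients included, up to terms with fewer copies.

\begin{lemma}\label{lem:pants}
The state sum is injective when $F$ is a pair of pants.
\end{lemma}

\begin{proof}
Let $c_1,c_2,c_3$ be the boundary curves, with variables $t_i$ on their inner sides. Modulo multicurves with fewer components, \eqref{eq:merge} gives $t_ct_{c'}=1$ for any two sides of a region. So $\Sk(F)$ is spanned by the $f\,c_1^{(k_1)}c_2^{(k_2)}c_3^{(k_3)}$, where $f\in R[x]$ if all $k_i$ vanish, $f\in R+Rt_1$ if none does, and $f$ is a Laurent polynomial in one $t_i$ otherwise.

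Consider a combination with zero state sum. If no $k_i$ vanishes, the residues at $u=\pm1$ for the boundary colors $(k_1,k_2,k_3)$ give $f(\pm1)=0$, so $f=0$. Among the remaining non-zero terms, take one with $k_1+k_2+k_3$ maximal, say with $k_3=0$. It is the only one that contributes to the boundary colors $(k_1,-k_2,0)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $c$ be a non-separating curve in a one-holed torus with boundary $s$. Let $t=t_c$ and $N=2j+1$. For $f\in R[t^{\pm1}]$ there is $f_0\in R[t^{\pm1}]$ such that
\[ (1-q^{-N})\,tf(t)\,c^{(N)}=(1-q^{-1})\Big(tf(q^jt)\sum_{i=1}^jc\,s^{(i)}+f_0(t)\,c\Big). \]
\end{lemma}

\begin{proof}
Comparing state sums in a pair of pants, we get
\begin{align*}
(t_1-t_2^{-1})f(t_1)\,c_1^{(j+1)}c_2^{(j)}&=(t_1-t_3)f(q^jt_1)\,c_1c_3^{(j)},\\
(t_1-t_3)f(t_1)\,c_1c_3^{(i)}&=(t_2^{-1}-t_3)f(q/t_2)\,c_2c_3^{(i+1)},
\end{align*}
where $t_3=t_1^{-1}$ if $c_3$ is absent. Glue $c_1$ to $c_2$, and put $W_i=(t-t_s)f(q^jt)\,c\,s^{(i)}$. Expanding in the annulus around $c$, the first identity becomes
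\[ (1-q^{-N})tf(t)\,c^{(N)}+(t-qt^{-1})f(t)\,c=W_j. \]
The second gives $W_{i+1}=W_i+(1-q^{-1})tf(q^jt)\,c\,s^{(i+1)}$. It remains to note that $q-1$ divides $(t-t^{-1})f(q^jt)-(t-qt^{-1})f(t)$.
\end{proof}

\begin{proposition}\label{prop:adams}
For $N\geqslant1$ there is an additive endomorphism $\psi_N$ of $\Sk(F)$ that sends $A$ to $A^N$, multiplies all weights by $N$, and fixes the variables $t_c$ and $x_v$.
\end{proposition}

\begin{proof}
On state sums, $\psi_N$ multiplies all colors by $N$. So it respects~\eqref{eq:circle}, and it respects~\eqref{eq:merge} by Lemma~\ref{lem:pants}. For~\eqref{eq:twist} we need $\tau_\beta^2$ to fix $(q^N-1)f\,c^{(N)}$ in a one-holed torus. For odd $N$ this follows from Lemma~\ref{lem:tail} and~\eqref{eq:twist}. For $N=2j$, merge two copies of $c^{(j)}$ into $s^{(j)}$. This writes $(1-q^{-N})tf\,c^{(N)}$ in terms of $s^{(j)}$ and $x$, which are fixed.
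\end{proof}

\section{The torsion-free quotient}\label{sec:lattice}

In this section we prove Theorem~\ref{thm:lattice}, working in $\Sk\otimes\QQ(A)$. By~\eqref{eq:disk}, $\Sk$ is spanned by $R[x]$ and by the $f\gamma$ where $\gamma$ is non-empty and has no trivial component. The regions of such a $\gamma$ have $\chi(v)\leqslant0$, with sum $-m$.

\subsection{Non-zero classes}
On the piece of $\Sk^\alpha$ of parity $l$, the coordinate along $c_{\alpha,l}$ is $\pm\{1\}^m\mathsf T$. Each weight in $\mathsf T(f\gamma)$ is an element of $R$ divided by $m$ factors $\{k\}$ with $k$ odd, so the coordinate lies in $\I_o^m$. Conversely, take $k$ parallel copies of a curve of class $\alpha$, with $k$ odd and $l$ arrows in all. The color of the non-annular region is at most $k/2$, with equality for exactly one coloring. By induction on $k$, the value $(\{1\}/\{k\})^m$ is attained.

\subsection{The zero class}
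Put $x=u+u^{-1}$, so that $\Delta=d_0^2$. Changing the signs of all colors replaces $u$ by $u^{-1}$ in a weight. Hence the sum of the weights of the colorings \emph{that take the value $0$} is a rational function of $x$. Let $\mathsf P$ be $\Delta^{g-1}$ times this sum, modulo $\Delta^g$. It respects~\eqref{eq:merge}. It also respects~\eqref{eq:circle}, because the colorings in which only the disk has color $0$ have weights that vanish at $u=\pm1$. Thus $\mathsf P$ is defined on $\Sk^0$, and $\mathsf P(p(x))=p(x)$.

Write $\mathsf P(z)=\sum_{j<g}(a_j+b_jx)\Delta^j$. Checking on the basis of Theorem~\ref{thm:DW}, we find
\begin{equation}\label{eq:coord}
z=\sum_{j=0}^{g-2}a_j\Delta^j+\sum_{j=0}^{g-1}b_jx\Delta^j+\frac{a_{g-1}-\mathsf C_0(z)}2(x^2-2)\Delta^{g-1}+\mathsf C_0(z)\Delta^{g-1}.
\end{equation}

We first bound the coordinates. Since $d_n=q^nd_0+\{2n\}u^{-1}$, the product of $d_0^m$ with a weight expands as $\sum_ip_id_0^i$ with $p_i\in\I^i[u^{\pm1}]$. Adding the opposite coloring turns $p_id_0^i$ into an element of $\I^i[x]\Delta^{\lceil i/2\rceil}$. So $a_j,b_j\in\I^{2j}$. Also $\mathsf C_0(z)\in R$. The remaining coordinate lies in $\frac12\I^m$, and by Theorem~\ref{thm:DW} its denominator is prime to $2$. So it lies in $\I^m$.

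We now attain these bounds. Let $c$ be non-separating, and let $t$ belong to a side facing the annulus in $c^2$. Formula~\eqref{eq:coord} gives
\[ c^2-2=\{2\}^{-m}(x^2-2)\Delta^{g-1},\qquad t\,c^2-qx=\{2\}^{-m}x\Delta^{g-1}. \]
Applying the $\psi_k$ yields the two summands with coefficient $\I^m$.

Let $1\leqslant j\leqslant g-2$. Take curves bounding $j$ disjoint one-holed tori, with distinct weights $k_1,\dots,k_j$, each with coefficient $1$ or $t$. Modulo $\Delta^{g-1}$, only the poles of the weights at $u=\pm1$ matter. The colorings where the central region has non-zero color have at most simple poles, which cancel by symmetry. The others give
\[ \mathsf P\equiv\Delta^j\prod_{i=1}^j\frac{p_i}{\Delta-\{2k_i\}^2}\pmod{\Delta^{g-1}},\qquad p_i=q^{k_i}+q^{-k_i}\ \text{ or }\ q^{k_i}x. \]
We may multiply by $x$ by adding a central fiber. Let $M$ be the $R[x]/(\Delta)$-module generated by $x/\{2k\}^2$ and $(q^k+q^{-k})/\{2k\}^2$, for all $k$ above some bound. It contains $x\I^2$ and $4\I^2$. Moreover
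\[ \frac{q^{2k}+q^{-2k}}{\{4k\}^2}\equiv\frac1{\{4k\}}\equiv\frac1{\{2k\}^2}\pmod{2\I^2}, \]
so $\I^2\subset M+2\I^2\subset M+4\I^2=M$. Hence every element of $(\I^{2j}+\I^{2j}x)\Delta^j$ is a value of $\mathsf P$ modulo $\Delta^{j+1}$. Descending induction on $j$ completes the proof of Theorem~\ref{thm:lattice}.

\section{Partial fractions}\label{sec:algebra}

\emph{From now on $g\geqslant3$, and $R$ and all modules are localized at a maximal ideal $\mm$ that does not contain $2$.} The ideals $(\{k\})$ are then totally ordered by inclusion. For $j\geqslant1$ and a finite set $\Lambda\subset\Z$, let $J^j_\Lambda\subset\QQ(A)(u)$ be the $R[u^{\pm1}]$-module generated by the monomials of degree $j$ in the $X_n$, $n\in\Lambda$. It contains the monomials of lower degree.

\begin{lemma}\label{lem:rees}
\textup{(1)} Let $a\neq b$ in $\Lambda$ be such that $\{2(b-a)\}$ is a multiple of $\{2(b-c)\}$ for every $c\in\Lambda'=\Lambda\smallsetminus\{b\}$. Then $J^j_\Lambda/J^j_{\Lambda'}$ is free over $R$, with basis $u^lX_b^kX_a^{j-k}$ for $l\in\{0,1\}$ and $1\leqslant k\leqslant j$. It embeds in the space of polar parts along $d_b=0$.

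\textup{(2)} Let $\bar R$ be $R$ or $R/(q^\ell-1)$. The image of $J^j_\Lambda$ in $\bar R[u^{\pm1},X_n]$ is presented over $\bar R[u^{\pm1}]$ by the monomials of degree $j$ and the following relations, for the monomials $M$ of degree $j+1$:
\begin{equation}\label{eq:syz} \sum_{X_a\mid M}\lambda_a\,M/X_a=0\qquad\text{whenever}\qquad\sum_{X_a\mid M}\lambda_ad_a=0. \end{equation}
\end{lemma}

\begin{proof}
We have $\{2(b-c)\}d_a+\{2(c-a)\}d_b+\{2(a-b)\}d_c=0$, and the first coefficient divides the other two. So $d_a=\lambda d_b+\mu d_c$. By~\eqref{eq:syz}, in any monomial we may substitute
\begin{equation}\label{eq:three} X_bX_c=\lambda X_aX_c+\mu X_aX_b. \end{equation}
Together with $d_bX_b=d_aX_a$, this brings any element to the form $\sum_{k\leqslant k_0}f_kX_b^kX_a^{j-k}$, with $f_k\in R+Ru$, plus monomials without $X_b$. The leading polar coefficient determines $f_{k_0}$. This proves (1), and (2) for $\bar R=R$ by induction on $|\Lambda|$.

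Suppose the element vanishes over $R/(q^\ell-1)$. Let $\pi$ be a prime factor of $q^\ell-1$ that does not divide $\{2(b-a)\}$. Modulo $\pi$, $d_b$ has no common root with the other $d_c$, so $\pi$ divides $f_{k_0}$. As $q^\ell-1$ is squarefree, $\{2(b-a)\}f_{k_0}=0$ in $\bar R[u^{\pm1}]$, that is, $f_{k_0}(d_a-q^{a-b}d_b)=0$. The corresponding relation~\eqref{eq:syz} lowers $k_0$, and we conclude by induction.
\end{proof}

Let $j=2g-3$ and $\bar R=R/(q^\ell-1)$, and let $\bar J$ be the image of $J^j_{[0,\ell-1]}$ in $\bar R[u^{\pm1},X_n]$. We define
\[ H_\ell=\bar J/(\sigma-1)\bar J. \]
For $n\geqslant0$, let $\pi_{\ell,n}$ be the product of the $A-\zeta$ over those $\zeta$ with $\zeta^{2\ell}=\zeta^{4n}=1$ for which the order of $\zeta^4$ exceeds $n/j$.

\begin{lemma}\label{lem:H}
The part of $H_\ell$ that is even in $u$ is isomorphic to
\[ \bigoplus_{k\in\Z}R/(q^{\gcd(\ell,2k)}-1)\ \oplus\ \bigoplus_{n\geqslant0}R/(\pi_{\ell,n}). \]
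The odd part is isomorphic to it if $q$ has odd order modulo $\mm$, and is zero otherwise. In particular $H_\ell$ has no additive torsion.
\end{lemma}

\begin{proof}
We use a Newton basis, as in the theory of polynomials with integer-valued divided differences~\cite{Bha}. Put $U=u^2$ and
\[ e_n=\prod_{i=0}^{n-1}(1-q^{2i}U)^{-1},\qquad \beta_n=\prod_{k\geqslant1}\Phi_k(q^2)^{\max(\lceil n/k\rceil-j,\,0)}. \]
The even part of $\bar R[u^{\pm1},X_n]$ has the basis $U^k$ ($k\in\Z$), $e_n$ ($n\geqslant1$). We claim that the even part of $\bar J$ is $\bar R[U^{\pm1}]\oplus\bigoplus_{n\geqslant1}\bar R\beta_ne_n$.

First, $\beta_ne_n\in J^j_{[0,n-1]}$. By Lemma~\ref{lem:rees}, this module is free modulo $R[u^{\pm1}]$, so we may check this after localizing at a prime element $\pi$. We have $\{2(a-b)\}X_aX_b\in J^1_{\{a,b\}}$. If $\pi$ divides no $\Phi_k(q^2)$, this suffices. If $\pi$ divides $\Phi_k(q^2)$, it reduces $e_n$ to products of at most $\lceil n/k\rceil$ factors, and each further factor can be removed at the cost of one power of $\pi$.

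Conversely, the coefficient of $e_n$ in a function $f$ is a unit times the sum of the residues of $f\,dU/e_{n-1}$ away from $0$ and $\infty$. For a generator of $J^j$, this is a divided difference of order $j-1$, at powers of $q^2$, of a multiple of $1/e_{n-1}$. Modulo $\Phi_k(q^2)$, at least $\lceil n/k\rceil-1$ factors of $1/e_{n-1}$ vanish at each of these points. So the divided difference is divisible by $\beta_n$, which proves the claim.

The even part of $\bar J$ is stable under $U^{\pm1}$, so it also equals $\bar R[U^{\pm1}]\oplus\bigoplus\bar R\beta_nUe_n$. Now
\[ (\sigma-1)U^k=(q^{2k}-1)U^k,\qquad(\sigma-1)e_n=(q^{2n}-1)Ue_{n+1}. \]
It remains to identify $\beta_{n+1}\bar R/(q^{2n}-1)\beta_n\bar R$. It is the quotient of $R$ by two elements. These are obtained from $q^\ell-1$ and from $q^{2n}-1$ by keeping the factors $A-\zeta$ for which the order of $\zeta^4$ exceeds $n/j$. As one of $q^\ell-1$, $q^{2n}-1$ divides the other, the quotient is $R/(\pi_{\ell,n})$.

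If $q$ has odd order modulo $\mm$, then $q^k=1$ in $\bar R$ for some odd $k$, and multiplication by $u^k$ commutes with $\sigma$. Otherwise $q^k=-1$ in $\bar R$ for some $k$, and $\sigma^k=-1$ on the odd part.
\end{proof}

For $D\geqslant1$, we define
\[ G_D=J^{2g-1}_{[0,D]}\big/\big(J^{2g-1}_{[0,D-1]}+J^{2g-1}_{[1,D]}\big). \]
Let $G_D^+$ be its module of coinvariants under the involution $\rho\colon u\mapsto q^{-D}u^{-1}$. It is a direct summand of $G_D$. If $\zeta$ is a root of a cyclotomic polynomial in $\mm$, let $\Ol_\zeta$ be the localization of $\C[A^{\pm1}]$ at $\varpi=A-\zeta$.

\begin{lemma}\label{lem:G}
The module $G_D$ is generated by monomials in $X_0$ and $X_D$. It has a filtration with quotients $(R/\Phi_D(q^2)^i)^2$, $1\leqslant i\leqslant m$. If $\zeta^4$ has order $D$, the length of $G_D^+\otimes\Ol_\zeta$ is at most $2g(g-1)$, and at most $(2g-1)(g-1)$ if $\zeta^{2D}=-1$.
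\end{lemma}

\begin{proof}
By~\eqref{eq:three}, monomials in two variables generate, and those that miss $X_0$ or $X_D$ vanish in $G_D$. Filter by the order $k$ of the pole along $d_D=0$. Let $\lambda_D$ be the least common multiple of $\{2\},\{4\},\dots,\{2D\}$. By Lemma~\ref{lem:rees}, the leading coefficients form the module $\lambda_D^{k-2g+1}R[u^{\pm1}]/(d_D)$ for $[0,D]$, and the same module with $\lambda_{D-1}$ for $[1,D]$. Since $\lambda_D/\lambda_{D-1}=\Phi_D(q^2)$ up to a unit, we get the filtration.

Over $\Ol_\zeta$, consider the generators $u^lX_0^aX_D^b$ with $l\in\{0,1\}$, $a,b\geqslant1$ and $a+b\leqslant2g-1$. Multiplication by $d_0$, $d_D$ or $\varpi$ lowers $a+b$. On the associated graded space, $\rho$ exchanges $a$ and $b$, with the sign $(-1)^{a+b}\zeta^{2Dl}$. Counting coinvariants gives the bounds.
\end{proof}

\section{Reducing to chains and necklaces}\label{sec:reduce}

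We call $(\mm,\alpha)$ \emph{admissible} if $\alpha=0$ or $q$ has odd order modulo $\mm$. In the latter case $q+1$ is a unit. Until Section~\ref{sec:even} we only consider admissible pairs.

\subsection{The top quotient}
Let $I(\gamma)\subset\Rg(\gamma)$ be the ideal generated by the $y_c$. Modulo $I(\gamma)$, all sides of a region have the same variable, of square $1$. So if $\gamma$ is reduced, $\Rg(\gamma)/I(\gamma)=R[t]/(t^2-1,q^{k(\gamma)}-1)$.

\begin{proposition}\label{prop:Q}
There is a linear map $\mathsf Q\colon\Sk\to\bigoplus_{\gamma\ \mathrm{reduced}}\Rg(\gamma)/I(\gamma)$ that kills $R[x]$ and sends $f\gamma$ to the class of $f$.
\end{proposition}

\begin{proof}
Expand trivial components in disks and parallel families in annuli. This sends every arrowed multicurve to an element of $R[x]\oplus\bigoplus_{\gamma\ \mathrm{reduced}}\Rg(\gamma)$, and we project. Relations that take place in a disk or an annulus are respected. In~\eqref{eq:twist}, the component that meets $\beta$ has weight $1$ and the same region on both sides, so $q-1\in I(\gamma)$.

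There remains~\eqref{eq:merge} in a pair of pants with essential boundary. As $2(t_c-t_{c'}^{-1})=y_c+y_{c'}$, it suffices to show that $y_cf\gamma$ maps to zero when $c$ faces this pair of pants. In the annulus that contains the family of $c$, the factor $y_c$ multiplies the state sum by $\pm d_n$, where $n$ is the color on the side of $c$. So in the expansion, the coefficient of each $c^{(k)}$ is divisible by $y_c$, and the term in $R[x]$ is divisible by $x_v^2-4$. All these terms map to zero.
\end{proof}

Let $K\subset\Sk^\alpha$ be the kernel of $\mathsf Q$. To filter it, we view the dual graph of a weighted multicurve as a metric graph, with weights as lengths. Its diameter is a half-integer. Let $\Cl_\ell$ be the set of weighted multicurves of class $\alpha$ whose graph has diameter at most $\ell/2$. The first homology of such a graph is generated by closed paths of length at most $\ell$. Let $\Cl_\ell'\subset\Cl_\ell$ be the subset where paths of length less than $\ell$ suffice. Then $\Cl_{\ell-1}\subset\Cl_\ell'$.

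A merge folds two edges together, and removing a trivial circle deletes a terminal edge. Both operations preserve $\Cl_\ell$ and $\Cl_\ell'$, and hence so does expansion into reduced multicurves. Let $\Sk_\ell$ and $\Sk'_\ell$ be the spans of these two sets, with arbitrary coefficients. We make one exception: for $\alpha\neq0$, let $\Sk_1'$ be the span of the $(q-1)f\,c$, with $c$ a single curve of class $\alpha$. We put
\[ K_\ell=K\cap\Sk_\ell,\qquad K_\ell'=K\cap\Sk_\ell'. \]

\subsection{Chains and necklaces}
Cut $\Sigma$ into a disk $P_0$, pairs of pants $P_1,\dots,P_{2g}$ and another disk, arranged in a row, so that consecutive pieces meet alternately along one curve and along two. We call these the \emph{single} and \emph{double interfaces}. For integers $0=h_0\leqslant h_1\leqslant\dots\leqslant h_{2g+1}=D$, the \emph{chain} $\gamma_h$ of height $D$ consists of $h_{i+1}-h_i$ copies of the interface after $P_i$, for each $i$.

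Similarly, cut $\Sigma$ into $m$ pairs of pants arranged in a circle, with alternately single and double interfaces. A non-decreasing sequence with $h_{i+m}=h_i+\ell$ defines a \emph{necklace} $\gamma_h$ of length $\ell$. It is \emph{tight} if each double interface is taken fewer than $\ell/2$ times. Its \emph{direction} is the homology class of the single interfaces.

In both cases there is a monotone coloring that gives $P_i$ the color $h_i$. The \emph{monomial} of $\gamma_h$ is the product of the $X_{h_i}$ over its pairs of pants. A \emph{turn} is a merge of an upward side with a downward side of one region.

Suppose we work modulo a submodule that contains the results of all turns. Then each $t_c$ may be replaced by its value in the monotone coloring, so that coefficients are Laurent polynomials in $u$; for a necklace, also $q^\ell=1$. The only exception is a chain with $D$ copies of one double interface, where the two strands keep separate variables. We call such a chain \emph{exceptional}; it is a tight necklace of length $2D$. If $h'$ comes from $h$ by raising one pair of pants from $n$ to $n+1$, then \eqref{eq:merge} becomes
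\begin{equation}\label{eq:slide} d_nf\,\gamma_h=d_{n+1}f\,\gamma_{h'}. \end{equation}

\begin{proposition}\label{prop:reduce}
Let $\Cl$ be $\Cl_\ell$ or $\Cl_\ell'$, with $\ell>0$ real, and let $\gamma\in\Cl$ be reduced. Then $I(\gamma)\gamma$ lies in the span of:
\begin{enumerate}
\item $R[x]$;
\item the $(q^k-1)f\,c^{(k)}$, with $c$ non-separating and $k\leqslant\ell$ odd;
\item the $I(\gamma')\gamma'$, where $\gamma'\in\Cl$ is reduced and its cable is a chain or a tight necklace.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r$ be the number of regions. We argue by induction on the pair $(r,|\gamma|)$ of the cable, ordered lexicographically, for all $\ell$ and $\mm$ at once. Put $\omega=q^2-1$. Let $N\geqslant2$ be minimal such that $(q^{2N}-1)/\omega\in\mm$. Then $(q^{2k}-1)/\omega$ is a unit unless $N\mid k$, and $N$ is odd if $\alpha\neq0$.

Modulo elements of type (2), it is enough to write an element of $I(\gamma)\gamma$ as a sum of terms $f'\gamma'$ with arbitrary coefficients, where $\gamma'\in\Cl$ is either simpler than $\gamma$, or equal to $\psi_N(\gamma_0)$ with $\gamma_0$ simpler and of class $\alpha$. Indeed, once we expand into reduced multicurves and collect terms, Proposition~\ref{prop:Q} forces $f'\in I(\gamma')$. The induction hypothesis then applies to $\gamma'$ at $\mm$, or to $\gamma_0$ at $\psi_N^{-1}(\mm)$. In particular we may replace $\gamma$ by its cable.

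Two regions, possibly equal, are \emph{neighbors} if some component lies between them. Merging two sides of a region that lead to different neighbors lowers $r$. So for such sides we may use $t_ct_{c'}=1$.

\emph{Case 1: $r=1$.} A single curve is a tight necklace. If there are more components, all merges lower $|\gamma|$. They give $t_c^2=q$ and $q^2=1$, hence $q=1$, so they kill $I(\gamma)$.

\emph{Case 2: no region is its own neighbor or has three neighbors.} Suppose three components join two regions. Merging them in pairs, on either side, lowers $|\gamma|$ and gives $t_c^2=t_{\bar c}^2=1$. Then $q^2=1$ and all the $y_c$ vanish. If there are no such three components, $\gamma$ is a chain or a tight necklace.

\emph{Case 3: all other cases.} The coefficient ring is now generated by one variable $t_{vw}$ for each ordered pair of neighbors, with $t_{vw}t_{wv}=q$ and $t_{vw}t_{vw'}=1$ for $w\neq w'$. Some variable has square $1$ or $q$. So this ring is a product of two rings $R/(q^k-1)$, in which $t_c=\pm A^{n_c}$ with $n_c\in\Z/2k$. We work in one factor. If $\alpha=0$, then $k$ and the $n_c$ are even.

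Put $N'=2N$ if $\alpha=0$ and $N'=N$ otherwise. All the $y_c$ are multiples of $\omega$, so it suffices to treat $\omega\gamma$. We may assume $N'\mid k$, since otherwise $\omega=0$. Call a region \emph{singular} if $N'\mid n_c$ for its sides, and \emph{regular} otherwise. In a regular region, $y_c$ is a unit times $\omega$. A region with three neighbors is singular, and a region that is its own neighbor is regular.

In a regular region $v$ we may merge two sides that lead to the same neighbor. If $v$ has positive genus, we may also split a component between $v$ and another region along a non-separating arc of $v$. By~\eqref{eq:merge}, both moves replace $\omega\gamma$ by a multiple of $\omega\gamma'$. They only change multiplicities of edges in a graph of diameter at least $3/2$, so they preserve $\Cl$. A split followed by a merge moves a handle from $v$ to a neighbor. If a regular region has only one neighbor, we can thus turn it into a disk and lower $r$. Suppose there is no such region.

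Then a singular region exists. Otherwise the graph would be a path with a loop at each end. Its $i$-th region would have $n_c\equiv\pm(2i-1)$ modulo $N$, and the second loop would force $N\mid r$; so the region with $i=(N+1)/2$ would be singular.

Remove all multiple edges at regular regions, then push all handles to the singular regions. Every regular region becomes an annulus, or a pair of pants that is its own neighbor. Along a string of annuli, $n_c$ changes by $2$ at each step. Hence $\gamma$ consists of families of $N$ parallel curves between singular regions, and of \emph{tails} $c\,s^j$ as in Lemma~\ref{lem:tail}, with $j=(N-1)/2$. Tails occur only if $\alpha\neq0$.

By Lemma~\ref{lem:tail}, a tail plus terms with fewer copies of $s$ differs from a multiple of $\frac{q^N-1}{q-1}c^{(N)}$ by an element killed by $q-1$. Apply this to each tail. Then $\omega\gamma$ is a multiple of some $\psi_N(\gamma_0)$, modulo terms with fewer regions. The regions of $\gamma_0$ are the singular regions, so $\gamma_0$ is simpler than $\gamma$. It has class $\alpha$: this is clear if $N$ is odd, and if $\alpha=0$ then $n_c/2N$ modulo $2$ is a checkerboard coloring of it.

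Replacing tails by loops of length $N$ does not change the diameter. So $\psi_N(\gamma_0)\in\Cl$, except perhaps if $N=\ell$ and $\gamma$ is a single tail. In that case we have obtained an element of type (2).
\end{proof}

\section{Sliding a curve across a handle}\label{sec:handle}

We write $\Stab(c)$ for the group of mapping classes that fix the co-oriented curve $c$.

\begin{lemma}\label{lem:inv}
\textup{(1)} If $s$ is separating, every mapping class fixes $y_sf\,s^{(k)}$.

\textup{(2)} If $c,c'$ are disjoint homologous non-separating curves, then $\Stab(c)$ fixes $y_{c'}f\,c^{(k)}c'^{(k')}$, also when $c$ is absent.

\textup{(3)} For $\alpha\neq0$, the module $\Sk_1'$ is free with basis $(q-1)c_{\alpha,0}$, $(q-1)c_{\alpha,1}$. The mapping classes that fix $\alpha$ act trivially on it.
\end{lemma}

\begin{proof}
Suppose a curve $\delta$ meets a weighted multicurve in just two points, of opposite signs and on one component $e$. Split $e$ along the arc of $\delta$ on the side $e$. By~\eqref{eq:merge} and Proposition~\ref{prop:adams}, this writes $y_ef\gamma$ as a skein disjoint from $\delta\times S^1$, so $\tau_\delta$ fixes it. The standard generating twists~\cite[Section~4.4]{FM} of $\Sigma$, or of $\Sigma$ cut along $c$, can be drawn to meet a given curve $s$, or $c'$, at most twice. This gives (1) and (2).

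By~\cite[Proposition~5.5]{DW}, two curves of class $\alpha$ are related by moves $c\mapsto\tau_\delta^2c$ with $i(c,\delta)=1$ and $c\mapsto\tau_\delta c$ with $i(c,\delta)=2$. By the proof of~\cite[Proposition~5.3]{DW}, these moves fix $(q^2-1)f\,c$. Since $q+1$ is a unit and $(q-1)(t_c^2-q)c=0$, we get (3).
\end{proof}

Take a two-holed torus with boundary $c^+\cup c^-$, cut into two pairs of pants by curves $\gamma_1,\gamma_2$. Co-orient all four curves towards the $c^+$ end, with variables $t$ on $c^\pm$ and $t_i$ on $\gamma_i$. Merging in the two pairs of pants gives
\begin{align*}
(t_1-t_2^{-1})f\,\gamma_1\gamma_2&=(q^{-1}t-qt^{-1})f\,c^+,\\
(q^{-1}t_1-qt_2^{-1})f\,\gamma_1\gamma_2&=(t-t^{-1})f\,c^-,
\end{align*}
and therefore
\begin{align}
(q-q^{-1})t_1f(t_1)\,\gamma_1\gamma_2&=(t-q^2t^{-1})f(t)\,c^+-(t-t^{-1})f(t)\,c^-,\label{eq:one}\\
(q^{-1}t-qt^{-1})^2f(t)\,c^+&=(t-t^{-1})^2f(t)\,c^-.\label{eq:two}
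\end{align}

Let $\phi$ be the rotation of order $g-1$ that shifts the pairs of pants of a necklace by two, and let $c_i=\phi^i(c_0)$ be the single interfaces, of class $v$. Putman~\cite{Put} proved that for $g\geqslant3$, any two simple curves of class $v$ are joined by a sequence of such curves in which consecutive ones are disjoint. We may refine the sequence so that consecutive curves cobound a two-holed torus. It follows that $\Stab(c_0)$ and $\phi$ generate the stabilizer $\Gamma_v$ of $v$.

Let $Z_0\subset\Sk$ be the submodule killed by $g-1$. For a co-oriented non-separating curve $c$, put
\[ \epsilon(c,f)=(t_c-qt_c^{-1})f(t_c)\,c. \]
By~\eqref{eq:ring}, this element is killed by $q-1$.

\begin{proposition}\label{prop:odd}
Modulo $Z_0$, the element $\epsilon(c,f)$ depends only on $f$ and on the class of $c$ in $H_1(\Sigma,\Z)$.
\end{proposition}

\begin{proof}
We may assume $q-1\in\mm$. By Putman's theorem, it suffices to treat $a(f)=\epsilon(c_1,f)-\epsilon(c_0,f)$. By~\eqref{eq:one},
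\[ a(f)=(q-q^{-1})t_1f(t_1)\,\gamma_1\gamma_2+(q-1)t^{-1}f(t)\,(qc_1+c_0). \]
Since $(q-1)(t^2-q)=0$ on all these curves, $a(f)=a(\bar f)$, where $\bar f(t)=f(q/t)$. Let $\beta$ meet $c_0,\gamma_2,c_1$ once each and miss $\gamma_1$. By~\eqref{eq:twist}, $\tau_\beta^2$ fixes $a(f)$. Hence so does $\iota=(\tau_{c_0}\tau_\beta^2)^2$, which reverses $c_0$.

The reverse of $\iota(c_1)$ lies in the $\Stab(c_0)$-orbit of $c_{-1}$. By Lemma~\ref{lem:inv}(2) and (3), $\epsilon$ is constant on this orbit. Reversing a curve changes $\epsilon(c,f)$ to $-\epsilon(c,\bar f)$. Therefore
\[ a(f)=\iota\,a(f)=\epsilon(c_0,\bar f)-\epsilon(c_{-1},\bar f)=\phi^{-1}a(f). \]
So $(g-1)a(f)=\sum_i\phi^ia(f)$, and this sum telescopes to zero.
\end{proof}

\begin{proposition}\label{prop:triple}
If three curves $\gamma_1,\gamma_2,c$ cut $\Sigma$ into two regions, each adjacent to all three, then $(q^2-1)f\,\gamma_1\gamma_2c\in\Sk_2'+Z_0$ for every $f$.
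\end{proposition}

\begin{proof}
Take the variables on the sides that face one region $w$, with $t_3$ on $c$. By~\eqref{eq:ring}, $q^2-1$ kills the differences of these variables. So it suffices to treat $z=(q-q^{-1})t_1f(t_1,t_3)\,\gamma_1\gamma_2c$ with $f$ symmetric. For a pair $c'\cup c$ that bounds $w$, put
\[ b(c',c)=(t-t_3)f(t,t_3)\,c'c=-b(c,c'). \]
Let $a=b(c^+,c)-b(c^-,c)$. By~\eqref{eq:one},
\[ a-z=(t_3-t^{-1})f\,c^-c-(t_3-q^2t^{-1})f\,c^+c. \]
By~\eqref{eq:merge} and Lemma~\ref{lem:inv}(1), the right side lies in $\Sk_2'$ and is fixed by all mapping classes. It remains to show that $a\in Z_0$.

Write $t-t_3=(t-t^{-1})-(t_3-t^{-1})$. Then Lemma~\ref{lem:inv} shows that $\Stab(c)$ fixes $b(c',c)$, hence $a$, hence $z$. As $z$ is symmetric in the three curves, $\Stab(\gamma_1)$ also fixes $z$. These two groups contain all the Lickorish twists. So $a$ is invariant, and $a=a_j$ depends only on $f$ and on the genus $j\in[0,g-2]$ of $w$.

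Thus moving a handle out of $w$, so that genus $j$ is left, adds $a_j$ to $b(c',c)$ if the handle crosses $c'$, and $-a_j$ if it crosses $c$. Doing both, in either order, gives $a_{j+1}-a_j=a_j-a_{j+1}$. So all the $a_j$ are equal. Moving all handles across $c'$ shows that $(g-1)a$ is a difference of two elements $b(c',c)$ with $c'$ parallel to $c$. A mapping class that reverses $c$ negates both, and fixes $a$. So $(g-1)a=0$.
\end{proof}

The factor $g-1$ cannot be removed.

\begin{proposition}\label{prop:wind}
Over $\Z[A^{\pm1}]$, the element $\epsilon(c_1,1)-\epsilon(c_0,1)$ has an image of order $(g-1)/\gcd(2,g-1)$ under some additive map.
\end{proposition}

\begin{proof}
Choose a vector field on $\Sigma$ with a single zero. Each side $c$ has a winding number $w(c)\in\Z/(2g-2)$, with $w(\bar c)=-w(c)$, and the sum of $w$ over the boundary of a subsurface is its Euler characteristic~\cite{Chi}. Work in $\Z[\hbar]/(\hbar^2,(6g-6)\hbar)$, with $A=1+\hbar$. For $\gamma$ of class $\alpha\neq0$, send $f\gamma$ to $2^{|\gamma|-1}f$, evaluated at
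\[ t_c=1+(1+3w(c))\hbar,\qquad x_v=2. \]
Relations~\eqref{eq:ring}, \eqref{eq:twist} and~\eqref{eq:circle} are immediate. Relation~\eqref{eq:merge} follows from $w(c)+w(c')+w(e)=-1$. The image of $\epsilon(c,1)$ is $6w(c)\hbar$. Since $w(c_1)-w(c_0)=\pm2$, our element maps to $\pm12\hbar$.
\end{proof}

\section{The graded pieces}\label{sec:graded}

We now work modulo $Z_0$, keeping the names $K_\ell$ and $K_\ell'$ for their images. Note that $Z_0\subset\ker\mathsf Q$ and that the $\psi_N$ preserve $Z_0$. We prove assertions (1)--(4) of Theorem~\ref{thm:structure} with $Z_0$ in place of $Z$. Assertion (4) is Proposition~\ref{prop:Q}.

For $\alpha\neq0$, assertion (1) is Lemma~\ref{lem:inv}(3). For $\alpha=0$, the module $K_1'$ is the image of $R[x]$, and it is free up to degree $2g$. Move a trivial circle across all $g$ handles by~\eqref{eq:two}, and apply~\eqref{eq:disk}. As in~\cite[Section~4.2]{DW}, this gives
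\[ \Tr\big((t^k-q^kt^{-k})(t-t^{-1})^{2g-1}(q^{-1}t-qt^{-1})\big)=0\qquad(k\geqslant1). \]
So $(q^{k+2}-1)x^{2g+k}$ is a polynomial of lower degree. The form $\mathsf C_{k+2}$ sends $x^{2g+k}$ to $1$ and kills the lower powers. This proves (1).

\subsection{Necklaces}

\begin{proposition}\label{prop:neck}
We have $K_\ell/K_\ell'\cong\bigoplus_{\pm v}H_\ell$. The forms $\mathsf E_{\ell v}$, with rational coefficients, are jointly injective on this quotient.
\end{proposition}

\begin{proof}
We work modulo $\Sk_\ell'$ and fix a direction $v$. A tight necklace of length $\ell$ has diameter $\ell/2$. The homology of its graph is generated by the short loops at the double interfaces and one loop of length $\ell$, which a turn shortens. So coefficients lie in $\bar R[u^{\pm1}]$, with $\bar R=R/(q^\ell-1)$, and~\eqref{eq:slide} holds between tight necklaces. For $\ell=1$, use the definition of $\Sk_1'$ instead.

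If $\gamma$ is tight with monomial $M$ and $X_a\mid M$, we call $f\mapsto d_af\gamma$ a \emph{realization} of $M/X_a$, and we think of one pair of pants of color $a$ as marked. By~\eqref{eq:slide}, moving the marked pair of pants through tight necklaces does not change the realization. By Proposition~\ref{prop:reduce}, the values of the realizations, over all directions, span $K_\ell/K_\ell'$. A \emph{gap} of a monomial is an arc between consecutive indices in $\Z/\ell$. It is \emph{long} if its length is at least $\ell/2$.

\emph{Step 1: two realizations of one monomial differ by an element of $\Gamma_v$.} If the marked pair of pants is alone in its color, move it across its double interface until it meets another. After that, moving it across a gap switches that gap between single and double. If no gap is long, it can go around the whole circle, which connects all topological types. A long gap must be single. This determines the type once the marked color is given, and the mark moves freely across the other gaps. If there are two long gaps, parity determines the marked color.

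\emph{Step 2: each relation~\eqref{eq:syz} holds between suitable realizations.} This is clear if $M$ is the monomial of a tight necklace. Making the longest gap single, we see that the only exceptions are $M=X_a^iX_{a+\ell/2}^j$ with $i,j$ odd. For these, the relations are generated by $d_{a+\ell/2}=q^{\ell/2}d_a$. When $\ell=2$ this relation holds by~\eqref{eq:one} and Proposition~\ref{prop:triple}. In general, apply $\psi_{\ell/2}$.

\emph{Step 3: $\Gamma_v$ fixes every realization.} By Step 2 and~\eqref{eq:three}, it suffices to treat monomials in at most two variables. For one variable, apply $\psi_\ell$ to Proposition~\ref{prop:odd}. Now consider $X_0^iX_n^j$, with $i,j\geqslant1$, $i+j=2g-3\geqslant3$ and $0<n\leqslant\ell/2$.

Suppose first that $2n\nmid\ell$. The monomial has a realization with two single interfaces. By Lemma~\ref{lem:inv}(2), the stabilizer of one of them fixes it, so we only need invariance under $\phi$. Choose a multiple $c$ of $\gcd(n,\ell)$ with $\ell/2<c<n+\ell/2$. Then $M=X_0^iX_n^jX_c$ has no long gap, and $d_c\in(d_0,d_n)$. Let $\gamma_k$, $k\in\Z$, be the necklaces with monomial $M$ obtained by shifting the indices of $h$ by $k$. They are all tight, and $\gamma_{k+2}=\phi^{\pm1}\gamma_k$.

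Let $a\in\{0,n,c\}$. Moving a marked pair of pants from color $a$ up to $a+\ell$ gives $d_af\gamma_k=d_af\gamma_{k+1}$, provided the necklaces on the way are tight. They are tight if $X_a$ has exponent at least $2$, or if the interface just below $a$ is single in $\gamma_k$. One of $i,j$ is at least $2$. If the other is $1$, then the interfaces below the two colors of exponent $1$ have opposite types. So the equality holds either for $a=c$, or for both $a=0$ and $a=n$. In each case $d_cf\gamma_k=d_cf\gamma_{k+1}$, as required.

Suppose now that $2n\mid\ell$. The relation $d_{n+\ell/2}=q^{\ell/2}d_n$ lets us replace $X_n$ by $X_{n+\ell/2}$. This leads to a case already treated, unless $\ell=4n$. Then $q^{2n}=\pm1$ in $\bar R$, so $d_0$ and $d_n$ are proportional or comaximal. Either way, \eqref{eq:syz} reduces us to monomials in one variable.

\emph{Step 4.} By Steps 1--3 and Lemma~\ref{lem:rees}(2), the realizations define a linear map on $\bar J$. Translating all colors does not change a necklace, so this map factors through $H_\ell$. Hence $\bigoplus_{\pm v}H_\ell$ maps onto $K_\ell/K_\ell'$.

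The form $\mathsf E_{\ell v}$ vanishes on $\Sk_\ell'$, because a closed path of length less than $\ell$ cannot have a non-zero period divisible by $\ell$. For the same reason, on a tight necklace it only sees the monotone coloring of direction $v$. So it kills the other summands, and on the summand of $v$ it is the natural map $H_\ell\to\bar R[u^{\pm1},X_n]/(\sigma-1)$. This map is rationally injective, since $\sigma$ has finite order. We conclude by Lemma~\ref{lem:H}.
\end{proof}

\subsection{Chains}

\begin{lemma}\label{lem:upper}
For $\ell\geqslant2$, the module $K_\ell'/K_{\ell-1}$ is a quotient of the module given in Theorem~\ref{thm:structure}\textup{(3)}.
\end{lemma}

\begin{proof}
We work modulo $\Sk_{\ell-1}$. By Proposition~\ref{prop:reduce}, only the following contribute: non-exceptional chains of height $D=\ell/2$ if $\alpha=0$, and the $(q^\ell-1)f\,c^{(\ell)}$ if $\alpha\neq0$ and $\ell$ is odd.

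Let $\alpha=0$. A turn lowers the diameter of a chain below $D$. A chain with $h_1>0$ or $h_{2g}<D$ vanishes, as we see by removing its trivial circles. For a monomial $M'$ of degree $2g-1$, put $\Theta(fM')=d_af\gamma$, where $\gamma$ is a non-exceptional chain with monomial $M'X_a$. The possible $a$ form an interval, so by~\eqref{eq:slide} the choice of $a$ does not matter. The relations~\eqref{eq:syz} are clear for non-exceptional $M$. For exceptional $M$ they are generated by $d_D\,M/X_0=d_0\,M/X_D$, which is the image of~\eqref{eq:two} under $\psi_D$. So $\Theta$ is defined on $G_D$.

By Lemma~\ref{lem:G}, the image of $\Theta$ is spanned by elements $y_sf\,s^{(D)}$ with $s$ separating. By Lemma~\ref{lem:inv}(1), these are fixed by all mapping classes. So $\Theta$ does not depend on how $\Sigma$ was cut, and it maps onto $K_\ell'/K_{\ell-1}$. Reversing the row of pieces gives $\Theta\rho=\Theta$.

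Let $\alpha\neq0$. By Lemma~\ref{lem:inv}(3) and $\psi_\ell$, our quotient has two generators $z$. By Lemma~\ref{lem:tail}, they have the form $(q-1)f\,c\,s^j$ with $\ell=2j+1$. Cut the other side of $s$ into a row of $m$ pairs of pants, all of color $j$, and a disk. Lower the pairs of pants to color $0$, one after the other. Turns, and merges with $c$, lower the diameter. So $u^2=q$, and~\eqref{eq:slide} holds with $d_n$ equal to a unit times $q^{2n+1}-1$. Each pair of pants thus costs a factor $(q^\ell-1)/(q-1)$, and at the end $s$ is trivial. Therefore $((q^\ell-1)/(q-1))^m$ kills $z$.

Applying $\psi_e$ to this statement for $\ell/e$, we see that $((q^\ell-1)/(q^e-1))^m$ kills $z$ for every proper divisor $e$ of $\ell$. In the local ring $R$, one of these elements is a unit times $\Phi_\ell(q)^m$.
\end{proof}

\begin{proposition}\label{prop:lower}
The surjections of Lemma~\ref{lem:upper} are isomorphisms.
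\end{proposition}

\begin{proof}
Their sources have no additive torsion. So it suffices to compare lengths over $\Ol_\zeta$, for $\zeta$ in the support of the source. At such a $\zeta$, the other quotients $K'_{\ell'}/K_{\ell'-1}$ vanish. The module $\varpi\Sk^\alpha$ is killed by $\mathsf Q$ and by all the $\mathsf E_\xi$. By Proposition~\ref{prop:neck}, $(\varpi\Sk^\alpha+K_1')/K_1'$ therefore embeds in $K_\ell'/K_{\ell-1}$. We bound its length from below.

Let $z_i$ be the basis elements of class $\alpha$ in Theorem~\ref{thm:lattice} whose coefficient module has a positive exponent $e_i$. By that theorem, there are $z_i'\in\Sk^\alpha\otimes\Ol_\zeta$ with $\varpi^{e_i}z_i'=z_i$ modulo torsion.

Let $\alpha\neq0$. If $\lambda z_i'\in K_1'$, then $\lambda=\varpi^m\mu$ and $\mu z_i=\lambda z_i'\in\varpi\Sk^\alpha$. The form (e) of Section~\ref{sec:sums} is non-zero on $z_i$, so $\varpi\mid\mu$. Each parity thus contributes length at least $m$, as required.

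Let $\alpha=0$. For $k\geqslant3$, put $\theta_k=\Delta^{g-1}(T_k-T_{k'})$, where $T_k=u^k+u^{-k}\in R[x]$ and $k'\in\{1,2\}$ has the parity of $k$. By~\eqref{eq:coord}, $\theta_k$ is torsion. By assertion (1), $K_1'$ is spanned by the basis and by the $\theta_k$ with $\zeta^{2k}=1$. Call $z_i$ \emph{visible} if it is even in $x$, or if $\zeta^2$ has odd order.

We claim that these $\theta_k$ and the visible $z_i$ are linearly independent modulo $\varpi\Sk^0$. Indeed, the forms $\mathsf C_k$ recover the average of $p(x)/\Delta^{g-1}$ under $u\mapsto\zeta^2u$. The pole of this average at $u=1$ detects the visible $z_i$ with $e_i<m$. Its coefficients then detect the $\theta_k$. There remain $T_2\Delta^{g-1}$ and, if visible, $T_1\Delta^{g-1}$, which have different parities. If $\zeta^4=1$, the average detects them. Otherwise the form (e) takes the value $-2$ on each.

Now suppose $\sum\lambda_iz_i'\in K_1'$. Then it equals $\sum\mu_iz_i$ plus a combination of the $\theta_k$, with $\lambda_i=\varpi^{e_i}\mu_i$. By the claim, $\varpi\mid\mu_i$ for visible $z_i$. So the $\varpi z_i'$ span, modulo $K_1'$, a module of length at least
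\[ \sum_ie_i-\#\{i: z_i\text{ is not visible}\}. \]
This is $2g(g-1)$ if $\zeta^{2D}=1$, and $(2g-1)(g-1)$ if $\zeta^{2D}=-1$. These are the bounds of Lemma~\ref{lem:G}.
\end{proof}

\subsection{The remaining primes and the conclusion}\label{sec:even}

\begin{proposition}\label{prop:even}
If $\alpha\neq0$ and $q$ has even order modulo $\mm$, then $\Sk^\alpha$ is a direct sum of modules $R/(q^k-1)$, $k\geqslant0$.
\end{proposition}

\begin{proof}
The element $q^j-1$ is a unit for odd $j$. Every region of a multicurve $\gamma$ of class $\alpha$ lies on a closed path of odd length. In a residue field of $\Rg(\gamma)$, this path gives $t_c^2=q^j$ with $j$ odd. So all the $y_c$ are units.

For two sides of a region we have $(t_c-t_{c'})(t_c-t_{c'}^{-1})=0$, and the two factors are now comaximal. Hence $\Rg(\gamma)$ is a product of rings $R/(q^k-1)$, in which each $t_c$ is a power of $A$ up to sign. Let $e$ be the idempotent of such a factor, and give the generator $e\gamma$ the value $W=\prod_v(x_v^2-4)^{\chi(v)}$, a unit of this factor.

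Once decomposed along these idempotents, each non-trivial relation of Proposition~\ref{prop:pres} reads $e\gamma=\lambda e'\gamma'$ with $\lambda^2=W/W'$. So $\Sk^\alpha$ is a direct sum of cyclic modules, one for each connected class of generators. Around a cycle of relations, the product of the $\lambda$ has square $1$, so it equals $\pm1$. Each summand is therefore some $R/(q^k-1)$ or zero.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:torsion} and~\ref{thm:structure}]
For an admissible pair, we have proved assertions (1)--(4) modulo $Z_0$. None of the graded pieces has additive torsion, so $Z\cap\Sk^\alpha=Z_0\cap\Sk^\alpha$. For the other pairs, $\Sk^\alpha$ has no additive torsion by Proposition~\ref{prop:even}. This proves Theorem~\ref{thm:structure}. It also shows that $g-1$ kills $Z$ at every maximal ideal not containing $2$, hence kills $Z\otimes\Z[\frac12]$.

Conversely, by Proposition~\ref{prop:odd}, the element $\epsilon(c_1,1)-\epsilon(c_0,1)$ lies in $Z\otimes\Z[\frac12]$. By Proposition~\ref{prop:wind}, its order there is a multiple of the odd part of $g-1$.
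\end{proof}

\end{document}
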